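\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\sig}{\operatorname{sig}}
\newcommand{\rk}{\operatorname{rank}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{main}{Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem{example}{Example}

\title[Alternating virtual links and a rank inequality]{The Khovanov homology of alternating virtual links via a rank inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we give a short proof of Karimi's theorem that the Khovanov homology of a connected alternating virtual link diagram of genus $g$ lies on $g+2$ diagonals determined by its two signatures. The proof compares the ranks of matrices attached to the one given diagram. It uses no induction over diagrams, no skein exact sequence and no Reidemeister moves. The main tool is a change of basis due to Jaeger.
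\end{abstract}

\maketitle

\section*{Introduction}

Khovanov \cite{Kho00} refined the Jones polynomial to a bigraded homology theory $Kh^{i,j}$, and Lee \cite{Lee05} showed that for a non-split alternating link of signature $\sigma$ it vanishes unless $j-2i=-\sigma\pm1$. Both invariants have virtual counterparts. The homology is due to Manturov \cite{Man07}, with later treatments in \cite{Tub14,DKK17}. The signature, defined by Im, Lee and Lee \cite{ILL10}, becomes a pair $\sigma_\xi,\sigma_{\xi^*}$ indexed by the two checkerboard colorings. Karimi \cite{Kar21} extended Lee's theorem as follows. As in his paper, $Kh$ has rational coefficients, and $\xi$ is the coloring whose incidence numbers are all $-1$.

\begin{main}[Karimi]
Let $D$ be a connected alternating virtual link diagram of genus $g$. Then $Kh^{i,j}(D)=0$ unless $j-2i$ is one of the $g+2$ numbers
$$-\sigma_{\xi^*}+1,\ -\sigma_{\xi^*}-1,\ \ldots,\ -\sigma_\xi-1.$$
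\end{main}

The earlier proofs pass to smaller diagrams. Karimi follows Lee's induction with the skein exact sequence, and distinguishes four cases according to how the genus changes. Manturov \cite{Man05} obtained the width $g+2$ by extending the spanning tree model of Wehrli \cite{Weh08} to virtual links; see also \cite{CK09,CKS07,DL14}. To build that model, one resolves crossings recursively as long as both smoothings are connected, recognizes the terminal diagrams as twisted unknots, simplifies their complexes by Reidemeister~I moves, and reassembles the pieces by mapping cones. In either approach a crossing with a disconnected smoothing calls for separate treatment, because the bound already fails for the two-component unlink.

Here the diagram stays fixed and all crossings are treated alike. Let $d$ be the Khovanov differential and let $\FF=\FF_2(t)$. We write down an operator $\omega$ which acts on each state as multiplication by a linear form, and which is exact on every state with more than one circle. On each diagonal,
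$$\rk_\QQ d\ \geq\ \rk_\FF d\ =\ \rk_\FF(d+\omega)\ \geq\ \rk_\FF\omega .$$
The first step is reduction modulo $2$, the second is a change of basis, and the third holds because $d+\omega$ is block triangular. So only the diagonals of one-circle states can carry homology, and an Euler characteristic count locates them.

The ingredients come from twisted link homology. Roberts \cite{Rob15} added linear forms to the differential of a classical diagram in order to cancel its disconnected states; he attributes the underlying idea, in Floer homology, to Ozsv\'ath and Szab\'o. The change of basis is that of Jaeger \cite{Jae13}, who used it to identify Roberts' theory with reduced mod $2$ Khovanov homology for classical knots. These two papers are the closest to ours, and together they imply the mod $2$ form of Lee's theorem for knots. To handle links, we place the weights in cancelling pairs at the crossings, as Baldwin and Levine \cite{BL12} do in knot Floer homology. Twisting has also been applied to the skein homology of alternating diagrams on surfaces \cite{DR12} and to generalizations of quasi-alternating links \cite{SS16}. Our contribution is to observe that these devices do not need planarity, and that for Karimi's theorem they reduce to the line displayed above, with no twisted homology theory or spectral sequence to construct. The only fact we assume about the Khovanov complex of a virtual diagram is that it is a complex.

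Section \ref{sec-basic} fixes notation, and Section \ref{sec-sign} computes the signatures and locates the one-circle states. Section \ref{sec-kh} recalls the Khovanov complex and records the identities that hold at a crossing. The rank inequality and the theorem are proved in Section \ref{sec-main}.

\section{Basic Notions}\label{sec-basic}

\subsection*{Diagrams and genus}
Let $D$ be an oriented virtual link diagram. By a \emph{crossing} we always mean a classical one. We number the crossings $1,\ldots,n$, and write $n_+$ and $n_-$ for the numbers of positive and negative ones. The crossings are the vertices of a four-valent graph $|D|$, whose edges run straight through the virtual crossings, and $D$ is \emph{connected} if $|D|$ is. In that case, thickening $|D|$ and capping the boundary circles with disks gives a closed, connected, oriented surface $\Sigma$ on which $D$ is drawn without virtual crossings. The \emph{genus} of $D$ is the genus $g$ of $\Sigma$, and the disks forming $\Sigma\smallsetminus|D|$ are the \emph{regions}.

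\subsection*{States}
A \emph{state} $s$ is a choice of the $0$- or the $1$-smoothing at each crossing. It has $r(s)$ $1$-smoothings and consists of $|s|$ circles. The all-$0$ and all-$1$ states are denoted $s_0$ and $s_1$.

The \emph{state graph} $\Gamma_s$ has a vertex for each circle of $s$ and an edge for each crossing, joining the circles that contain the two arcs of its smoothing. If $D$ is connected, then so is every $\Gamma_s$, since a separation of $\Gamma_s$ would separate $|D|$.

\section{Signatures of Alternating Virtual Links}\label{sec-sign}

\subsection*{Checkerboard colorings}
We use the conventions of \cite{Kar21}. Let $\xi$ be a checkerboard coloring of the regions. The \emph{incidence number} $\eta(c)$ is $+1$ if the $0$-smoothing at $c$ joins the two black corners, and $-1$ otherwise. If $W_c$ and $W_c'$ are the white regions at $c$, then the \emph{Goeritz form} is
$$G_\xi(u)=\sum_c\eta(c)\bigl(u(W_c)-u(W_c')\bigr)^2,$$
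where $u$ ranges over the real functions on the set of white regions that vanish on one chosen region. The \emph{signature} is $\sigma_\xi=\sig G_\xi-\mu_\xi$, where $\mu_\xi$ is the sum of $\eta(c)$ over the crossings whose sign equals $\eta(c)$.

\subsection*{Alternating diagrams}
Call a corner at a crossing a \emph{$0$-corner} or a \emph{$1$-corner} according to which smoothing rounds it off. As we walk counterclockwise around a region, the type of a corner is determined by whether we arrive at it on the over-strand or the under-strand. We leave on the other strand, so if $D$ is alternating we arrive at the next corner in the same way. Thus all corners of a region have the same type.

Let $\xi^*$ be the coloring in which the regions with $0$-corners are white, and let $\xi$ be the opposite coloring. For $\xi^*$ we have $\eta\equiv+1$, and the white regions correspond to the circles of $s_0$. For $\xi$ we have $\eta\equiv-1$, and they correspond to the circles of $s_1$. (If $n=0$, color the two regions differently.) The following counts are standard; compare \cite{Lee05,CKS07,Kar21}.

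\begin{lemma}\label{lem-count}
Let $D$ be connected and alternating, of genus $g$. Then $\sigma_\xi=\sigma_{\xi^*}+2g$, and every state with $|s|=1$ satisfies $r(s)-n_+=\sigma_{\xi^*}+2k$ for an integer $0\leq k\leq g$.
\end{lemma}

\begin{proof}
Since $\Gamma_{s_0}$ and $\Gamma_{s_1}$ are connected, $G_{\xi^*}$ is positive definite and $G_\xi$ is negative definite. Also $\mu_{\xi^*}=n_+$ and $\mu_\xi=-n_-$, so
$$\sigma_{\xi^*}=|s_0|-1-n_+,\qquad \sigma_\xi=1-|s_1|+n_-.$$
The first claim follows from $2-2g=\chi(\Sigma)=|s_0|+|s_1|-n$.

A state $s$ bounds the subsurface of $\Sigma$ made of the $|s_0|$ white disks of $\xi^*$ and one band for each $1$-smoothing. If $|s|=1$, this subsurface is connected, of some genus $k\leq g$. Its Euler characteristic is $|s_0|-r(s)=1-2k$, which gives the second claim.
\end{proof}

\section{Khovanov Homology for Virtual Links}\label{sec-kh}

\subsection*{The complex}
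Over a coefficient field $K$, let $V=K[X]/(X^2)$, with $\deg 1=1$ and $\deg X=-1$. A state $s$ is assigned the algebra $V_s=V^{\otimes|s|}$, which has one generator $X_\alpha$ for each circle $\alpha$, and $\deg$ is additive over tensor factors. The chain space is $C=\bigoplus_sV_s$. A monomial $v\in V_s$ has gradings $i=r(s)-n_-$ and $j=\deg v+r(s)+n_+-2n_-$, so it lies on the diagonal
\begin{equation}\label{eq-delta}
\delta=j-2i=\deg v-r(s)+n_+.
\end{equation}
We write $C_\delta$ for the span of the monomials on a given diagonal.

If $s$ and $s'$ differ at exactly one crossing, there is a \emph{saddle map} $V_s\to V_{s'}$. When two circles merge, it applies the multiplication $m$ of $V$ to their factors. When a circle splits, it applies
$$\Delta(1)=1\otimes X+X\otimes1,\qquad\Delta(X)=X\otimes X.$$
When one circle is changed into one circle, it is zero. Saddle maps lower $\deg$ by one.

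The differential $d$ is the sum of the saddle maps that change a $0$-smoothing to a $1$-smoothing, with certain signs inserted in their matrix entries. In the monomial basis it is an integer matrix, and $d^2=0$ for every virtual diagram \cite{Man07,Tub14}. Its homology over $\QQ$ is $Kh(D)$. The rule for the signs will not matter, since we shall reduce modulo $2$.

\subsection*{Operators at a crossing}
Take $K=\FF=\FF_2(t)$, the field of rational functions over $\ZZ/2$. Let $d_c\colon C\to C$ be the sum of the saddle maps that change the smoothing at $c$ from $0$ to $1$, so that $d=\sum_cd_c$. Let $h_c$ be the sum of those that change it from $1$ to $0$.

For a point $p$ on an edge of $|D|$, let $x_p$ act on each $V_s$ as multiplication by the generator of the circle through $p$. Put
$$y_c=x_p+x_q,$$
where $p$ and $q$ lie on the over-strand of $c$, just before and just after $c$. In either smoothing of $c$, one arc contains $p$ and the other contains $q$. Hence $y_c$ acts on $V_s$ as $X_\alpha+X_\beta$, where $\alpha$ and $\beta$ are the ends of the edge $c$ of $\Gamma_s$. This is zero if $\alpha=\beta$.

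By \eqref{eq-delta}, the operators $d$ and $y_c$ lower $\delta$ by two, while $h_c$ preserves it. The last identity below is the usual homotopy for moving a base point through a crossing; see \cite{HN13,Jae13}.

\begin{lemma}\label{lem-local}
The operator $h_c$ commutes with every $y_b$, and
$$h_c^2=0,\qquad y_ch_c=0,\qquad dh_c+h_cd=y_c.$$
\end{lemma}

\begin{proof}
The formulas for $m$ and $\Delta$ show that saddle maps commute with every $x_p$, and $h_c^2=0$ by definition. If two states differ only at $c$, then $c$ is a loop in at least one of their state graphs. So $y_c$ vanishes on the source or the target of each saddle map at $c$, and $y_ch_c=0$.

Switching the crossing $c$ gives a diagram with differential $h_c+\sum_{b\neq c}d_b$. This squares to zero, and the component of its square that changes $b$ and $c$ gives $d_bh_c+h_cd_b=0$ for $b\ne c$. Therefore $dh_c+h_cd=d_ch_c+h_cd_c$, which acts on $V_s$ by changing the smoothing at $c$ and changing it back. If $c$ joins distinct circles $\alpha,\beta$ of $s$, this is $\Delta m$, which is multiplication by $X_\alpha+X_\beta$. Otherwise it is $m\Delta=2X=0$ or a composite of zero maps. In all cases it equals $y_c$.
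\end{proof}

\section{Khovanov Homology and One-Circle States}\label{sec-main}

The next estimate is the one usually drawn from the spanning tree model \cite{Weh08,Man05}. We prove it directly.

\begin{proposition}\label{prop-rank}
Let $D$ be a connected virtual link diagram. For every $\delta$,
$$\sum_{j-2i=\delta}\dim Kh^{i,j}(D)\ \leq\ \#\{s\ :\ |s|=1,\ \ \delta=n_+-r(s)\pm1\}.$$
\end{proposition}

\begin{proof}
Over $\FF$, define
$$\omega=\sum_{c=1}^n t^cy_c.$$
It acts on $V_s$ as multiplication by $\sum_\alpha a_\alpha X_\alpha$, where $a_\alpha$ is the sum of the powers $t^c$ over the non-loop edges $c$ of $\Gamma_s$ at $\alpha$. In characteristic two this gives $\omega^2=0$.

If $|s|=1$, then $\omega$ vanishes on $V_s$. If $|s|>1$, choose a circle $\alpha$. Since $\Gamma_s$ is connected, $a_\alpha\neq0$, so $\omega$ is injective on the span of the monomials not containing $X_\alpha$. That span has half the dimension of $V_s$, so $\omega$ is exact on $V_s$. By \eqref{eq-delta}, the right side of the proposition is therefore $\dim H_\delta(C,\omega)$.

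Now let $U_c=1+t^ch_c$. It preserves $\delta$, and by Lemma \ref{lem-local} it is its own inverse and commutes with every $y_b$. The lemma also gives $h_cdh_c=(y_c+dh_c)h_c=0$, so
$$U_c\,d\,U_c=d+t^cy_c.$$
Hence conjugation by $U_1\cdots U_n$ takes $d$ to $d+\omega$. For the maps $C_\delta\to C_{\delta-2}$ we obtain
\begin{equation}\label{eq-rank}
\rk_\QQ d\ \geq\ \rk_\FF d\ =\ \rk_\FF(d+\omega)\ \geq\ \rk_\FF\omega .
\end{equation}
The first inequality holds because an odd minor is nonzero. For the last, $d$ raises $r(s)$ and $\omega$ preserves it, so $d+\omega$ is block triangular with block diagonal part $\omega$. Nonzero minors of the diagonal blocks multiply to a nonzero minor of the whole matrix.

For any of these differentials, the dimension of the homology in degree $\delta$ is $\dim C_\delta$ minus the ranks of the incoming and outgoing maps. So \eqref{eq-rank} shows that the left side of the proposition is at most $\dim H_\delta(C,\omega)$.
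\end{proof}

\begin{theorem}\label{thm-main}
Let $D$ be a connected alternating virtual link diagram of genus $g$. Then $Kh^{i,j}(D)=0$ unless $j-2i$ is one of the $g+2$ numbers
$$-\sigma_{\xi^*}+1,\ -\sigma_{\xi^*}-1,\ \ldots,\ -\sigma_\xi-1.$$
\end{theorem}

\begin{proof}
If $Kh^{i,j}(D)\neq0$, then Proposition \ref{prop-rank} provides a one-circle state $s$ with $j-2i=n_+-r(s)\pm1$. By Lemma \ref{lem-count}, this equals $-\sigma_{\xi^*}-2k\pm1$ with $0\leq k\leq g$, and the least such number is $-\sigma_{\xi^*}-2g-1=-\sigma_\xi-1$.
\end{proof}

The case $g=0$ is Lee's theorem. Since Proposition \ref{prop-rank} does not assume that $D$ alternates, the Turaev genus bound also follows, by the count in \cite{Man05,CKS07}.

\begin{corollary}
Let $D$ be a connected classical diagram, and let $g_T=\frac12(n+2-|s_0|-|s_1|)$ be its Turaev genus. Then $Kh(D)$ lies on $g_T+2$ adjacent diagonals.
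\end{corollary}

\begin{proof}
Changing one smoothing changes the number of circles by $\pm1$. So if $|s|=1$, then $|s_0|-1\leq r(s)\leq n+1-|s_1|$ and $r(s)\equiv|s_0|-1\pmod 2$. This leaves $g_T+1$ values of $r(s)$, spaced two apart, and Proposition \ref{prop-rank} applies.
\end{proof}

\begin{example}
For the two-crossing diagram of the positive Hopf link, the states $00$ and $11$ have two circles each, and $\omega$ acts on both as $(t+t^2)(X_1+X_2)$. Equal weights at the two crossings would give zero, which is the reason for adjoining $t$. The states $01$ and $10$ have one circle each, so the homology has dimension at most two on each of the diagonals $\delta=0,2$ and vanishes elsewhere. Here the bound is attained, with generators at $(i,j)=(0,0)$, $(0,2)$, $(2,4)$ and $(2,6)$.
\end{example}

\begin{remark}
Omitting the first inequality in \eqref{eq-rank} shows that the results of this section hold with $\ZZ/2$ coefficients, as well as with the rational coefficients of \cite{Kar21}. The argument gives no information about odd torsion in the integral theory.
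\end{remark}

\end{document}
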